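\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\beps}{\boldsymbol{\epsilon}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{A High-Order Pressure-Robust Splitting Method for Incompressible Flows
with Open Boundaries and Interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Splitting methods advance an incompressible flow by separate elliptic problems
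for the velocity and the pressure. On an open boundary or a two-phase interface
the stress condition ties these unknowns together, and it has remained open
whether such a method can provably attain its full order beyond order one. We
show that it can when the boundary and the interface are smooth. The pressure is
split into a continuous part, determined by the force, and a harmonic part,
determined by the velocity. Only the boundary values of the harmonic part are
predicted in time. With BDF2 and the usual extrapolation, the method is stable
and second-order accurate for arbitrary densities and viscosities. With a
recursive predictor, the same holds for every BDF order up to six. The errors
are optimal in $\ell^\infty(H^1)\cap\ell^2(H^2)$ for the velocity and in
$\ell^2(H^1)$ for the pressure, and the bounds depend on the velocity only. The
computed velocity is exactly divergence-free in each phase.
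\end{abstract}

\section{Introduction}
Stress conditions describe outlets, free surfaces and the contact between
immiscible fluids. Let $\Omega$ be a bounded connected domain in $\mathbb R^2$
or $\mathbb R^3$ with $C^\infty$ boundary. Each component of $\partial\Omega$
belongs either to the wall $\Gamma_D$ or to the open boundary $\Gamma_N$. Let
$\Gamma\subset\Omega$ be a finite union of disjoint closed $C^\infty$
hypersurfaces. Any of the sets $\Gamma$, $\Gamma_D$, $\Gamma_N$ may be empty. The
components of $D=\Omega\setminus\Gamma$ are the phases, and the density $\rho$
and the viscosity $\mu$ are positive constants in each of them.

We regard $\partial D$ as the disjoint union of the boundaries of the phases, so
that $\Gamma$ has two sides, labelled $\pm$. The normal $\bn$ always points out
of the phase under consideration. On $\Gamma$ we write $[a]=a^+-a^-$ and
$\{a\}=a^++a^-$ (a sum, not an average). On $\partial\Omega$ we write
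$[a]=\{a\}=a$. With $S_D=\Gamma\cup\Gamma_D$ and $S_N=\Gamma\cup\Gamma_N$, the
problem is to find $\bu$ and $p$, for a given initial velocity, such that
\begin{subequations}\label{pb}
\begin{align}
\rho\,\partial_t\bu-\mu\Delta\bu+\nabla p&=\bff&&\text{in }D\times(0,T),\label{pb1}\\
\dv\bu&=0&&\text{in }D\times(0,T),\label{pb2}\\
\{2\mu\beps(\bu)\bn-p\bn\}&=\boldsymbol0&&\text{on }S_N\times(0,T),\label{pb3}\\
[\bu]&=\boldsymbol0&&\text{on }S_D\times(0,T),\label{pb4}
\end{align}
\end{subequations}
where $\beps(\bu)=\frac12(\nabla\bu+\nabla\bu^\top)$. The interface is fixed.
Convection and surface tension are added in Section~\ref{sec_ext}.

Projection and consistent splitting methods avoid a saddle-point problem by
solving, at each step, an elliptic problem for the velocity and scalar problems
for the pressure; see \cite{GS03} and the survey \cite{GMS06}. For a single fluid
enclosed by walls, Liu, Liu and Pego \cite{LLP} proved the stability of a
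first-order scheme. Huang and Shen \cite{HS23,HS26} constructed and analyzed
schemes of orders two to four in the same setting.

Much less is known under stress conditions. For the rotational BDF2
pressure-correction scheme with an open boundary, Guermond, Minev and Shen
\cite{GMS05} obtained error bounds which, even with full elliptic regularity, are
of order $3/2$ for the velocity in $\ell^2(L^2)$ and of order $1$ for its
gradient and the pressure. A splitting of optimal order for open boundaries is
among the problems left open in \cite{GMS05,GMS06}. Liu \cite{Liu09} proved the
stability of a first-order scheme, whose higher-order versions perform well in
computations \cite{Liu09,Still}. Lee and Salgado \cite{LS} proved stability for
pressure-correction schemes with traction conditions. Pacheco \cite{Pacheco}
proved stability for a second-order scheme with an auxiliary variable, and lists
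its error analysis and the third-order case as open. For variable density, the
error analysis in \cite{GuSa} assumes a smooth density and a constant viscosity,
while two-phase schemes such as \cite{DW} are supported by computations. Penalty
and artificial compressibility methods \cite{AC,GM} take another route, in which
a vector grad-div problem replaces the scalar pressure problem. To our knowledge,
no splitting with scalar pressure problems has been proved to have full order
two or higher when $S_N\ne\emptyset$.

In this work we give such a method. The starting point is an idea of Ji and Wang
\cite{JW}, who studied immersed finite elements for the stationary interface
problem. They write the pressure as a continuous function plus a harmonic,
velocity-dependent function $R(\bu)$ that carries the normal stress jump. The
conditions left for the velocity then involve only its values, its tangential
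stress and its divergence, and the continuous part drops out of the velocity
error. We use this separation to decouple the equations in time. The velocity
step is a vector Helmholtz problem whose boundary conditions contain no pressure.
It is driven by a prediction of $R(\bu)$, and one scalar problem then corrects
the trace of $R(\bu)$. The result, Theorem~\ref{thm_main}, is an error bound of
full order $q$, independent of the pressure and with no restriction on the jumps
of $\rho$ and $\mu$. It holds for $q=2$ with the usual extrapolation, and for
all $q\le6$ with a recursive predictor that does not depend on the fluids.

Several other ingredients have precedents. The representation of the pressure by
an operator acting on the velocity is used in \cite{GrSo,LLP}. The pressure trace
is the unknown in \cite{GP}, and $\dv\bu=0$ is a boundary condition of the
velocity step in \cite{SR}. A surface Laplacian enters the pressure boundary
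condition in \cite{Bansch,LS}. Normal mode analysis of splitting methods goes back
at least to \cite{OID}, and generating functions are a standard tool for discrete
maximal regularity \cite{KLL}. The new elements are the correction step at the
interface, the proof that its symbol is nondegenerate for all material
parameters, and the resulting estimates on curved domains.

The paper is organized as follows. Section~\ref{sec_pre} introduces the pressure
decomposition, and Section~\ref{sec_met} states the method.
Section~\ref{sec_pro} studies the boundary operator that governs it. Stability
and error estimates are proved in Section~\ref{sec_ana} and extended in
Section~\ref{sec_ext}. Section~\ref{sec_con} discusses the scope of the results.

\section{Preliminaries}\label{sec_pre}
We write $\|\cdot\|_k$ for the norm of $H^k(D)$, taken phase by phase, and
$\|\cdot\|=\|\cdot\|_0$. Let $\Sigma=\Gamma\cup\partial\Omega$, and let
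$\nabla_\Sigma$, $\dv_\Sigma$, $\Delta_\Sigma$ be the surface operators. The
tangential part of $\bv$ is $\bv_\parallel$. We put
$\kappa=(1-\Delta_\Sigma)^{1/2}$, use the same letter for its eigenvalues, and fix
an orthonormal basis of eigenfunctions, each supported on one component of
$\Sigma$. The norm of $H^r$ on $\partial D$, $S_D$ or $S_N$ is
$|g|_r=\|\kappa^rg\|_{L^2}$. Constants $c,C>0$ may depend on the geometry, on
$\rho$ and $\mu$, and on the parameters $q,\alpha$ of the method, but never on
the time step.

For $g\in H^{1/2}(\partial D)$, let $Hg$ be the harmonic extension to each phase,
and let $\Lambda g=\partial_{\bn}Hg$. The operator $\Lambda-\kappa$ has order
zero \cite[Chapter~7, \S11]{Taylor}, that is,
\begin{equation}\label{dtn}
|(\Lambda-\kappa)g|_r\le C_r|g|_r\qquad\forall\,r\in\mathbb R.
\end{equation}

We divide the conditions \eqref{pb3}--\eqref{pb4} into two groups. The first
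group, together with the trace of \eqref{pb2}, defines the velocity space
\[
\cV=\{\bv\in H^2(D):\ [\bv_\parallel]=\boldsymbol0\text{ on }S_D,\ B\bv=0\},\qquad
B\bv=\big(\dv\bv|_{\partial D},\ \{2\mu(\beps(\bv)\bn)_\parallel\}|_{S_N}\big).
\]
The second group consists of the scalar conditions
\begin{equation}\label{scalar}
\{\bu\cdot\bn\}=0\ \text{ on }S_D,\qquad
[p]=[2\mu\beps(\bu)\bn\cdot\bn]\ \text{ on }S_N.
\end{equation}

Let $Y=\{\chi\in H^1(\Omega):\chi=0\text{ on }\Gamma_N\}$. Define
$\hat p=\hat p(\bff)\in Y$ by
\begin{equation}\label{phat}
(\rho^{-1}\nabla\hat p,\nabla\chi)=(\rho^{-1}\bff,\nabla\chi)\qquad\forall\,\chi\in Y,
\end{equation}
and put $\mathcal P\bff=\bff-\nabla\hat p$. Then $\dv\mathcal P\bff=0$ in $D$ and
$\|\mathcal P\bff\|\le C\|\bff\|$. For $\bv\in H^2(D)$, define $R(\bv)\in H^1(D)$
by
\[
[R(\bv)]=[2\mu\beps(\bv)\bn\cdot\bn]\text{ on }S_N,\qquad
(\rho^{-1}\nabla R(\bv),\nabla\chi)=(\rho^{-1}\mu(\Delta\bv-\nabla\dv\bv),\nabla\chi)
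\quad\forall\,\chi\in Y.
\]
If $\Gamma_N=\emptyset$, we normalize $p$, $\hat p$ and $R(\bv)$ to have zero
integral over $\partial D$. The function $R(\bv)$ is harmonic in each phase, and
\begin{equation}\label{Rbound}
\|R(\bv)\|_1\le C\|\bv\|_2 .
\end{equation}
A solution of \eqref{pb} satisfies $(\partial_t\bu,\nabla\chi)=0$ for $\chi\in Y$.
Testing \eqref{pb1} with $\rho^{-1}\nabla\chi$ and using \eqref{scalar} therefore
gives
\begin{equation}\label{decomp}
p=\hat p+R(\bu),\qquad
\rho\,\partial_t\bu-\mu\Delta\bu+\nabla R(\bu)=\mathcal P\bff .
\end{equation}
This is the decomposition of \cite{JW}, with the lifting chosen so that $\hat p$
depends on the force alone.

\section{The Splitting Method}\label{sec_met}
\subsection{Time Differences and the Predictor}
Let $\tau>0$, $t_n=n\tau$ and $1\le q\le6$. The BDF operator is
\[
D_\tau v^n=\frac1\tau\sum_{j=0}^q\delta_jv^{n-j},\qquad
\delta(\zeta)=\sum_{j=0}^q\delta_j\zeta^j=\sum_{j=1}^q\frac{(1-\zeta)^j}{j}.
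\]
For $|\zeta|\le1$ and $\zeta\ne1$, it is known \cite[Section~V.2]{HW} that
\begin{equation}\label{bdf}
|\arg\delta(\zeta)|\le\theta_q<\pi,\qquad|\delta(\zeta)|\ge c|1-\zeta|,
\end{equation}
where $\theta_1=\theta_2=90^\circ$ and $\theta_3<94^\circ$.

Given $\alpha\in[0,1)$, the prediction $g^{\sharp,n}$ of $g^n$ is defined by the
recursive filter
\begin{equation}\label{pred}
\sum_{j=0}^q\binom qj(-\alpha)^j\big(g^{n-j}-g^{\sharp,n-j}\big)
=\sum_{j=0}^q\binom qj(-1)^jg^{n-j},\qquad n\ge q.
\end{equation}
The term $g^n$ cancels, so the prediction is explicit. For $\alpha=0$ it is the
usual extrapolation, for example $g^{\sharp,n}=2g^{n-1}-g^{n-2}$ when $q=2$. We
put
\[
X(\zeta)=\Big(\frac{1-\zeta}{1-\alpha\zeta}\Big)^q,\qquad\beta(\zeta)=1-X(\zeta).
\]
The pair $(q,\alpha)$ is called \emph{admissible} in each of the following cases:
\begin{itemize}
\item[(A)] $q=2$ and $\alpha=0$;
\item[(B)] $1\le q\le6$ and $\alpha_q\le\alpha<1$, where $\alpha_q<1$ is fixed in
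Lemma~\ref{lem_sym} and depends on $q$ only;
\item[(C)] $q=3$, $\alpha=0$, and $\Gamma=\Gamma_D=\emptyset$.
\end{itemize}

\subsection{The Velocity Problem}
For $\bv\in H^2(D)$, let $W(\bv)=\partial_{\bn}\bv-(\nabla\bv)^\top\bn$ on
$\partial D$. This is a tangential field.

\begin{lemma}\label{lem_vel}
There is $s_0\ge1$ such that the following holds for $|\arg s|\le\theta_q$ and
$|s|\ge s_0$. The operator $\rho s-\mu\Delta:\cV\to L^2(D)$ is an isomorphism, and
every $\bv\in H^2(D)$ with $[\bv_\parallel]=\boldsymbol0$ on $S_D$ satisfies
\begin{equation}\label{res}
|s|\,\|\bv\|+|s|^{1/2}\|\bv\|_1+\|\bv\|_2
\le C\big(\|(\rho s-\mu\Delta)\bv\|+|B\bv|_{1/2}+|s|^{1/4}|B\bv|_0\big).
\end{equation}
If $\bv\in\cV$ and $\bF=(\rho s-\mu\Delta)\bv$ is divergence-free in $D$, then so
is $\bv$, and
\begin{equation}\label{flux}
\rho s\,\bv\cdot\bn=\bF\cdot\bn-\mu\dv_\Sigma W(\bv)\qquad\text{in }H^{-1/2}(\partial D).
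\end{equation}
\end{lemma}
\begin{proof}
By the theorem of Agranovich and Vishik \cite{AV}, a boundary value problem that
is elliptic with a parameter in a closed sector is uniquely solvable for large
$|s|$ and satisfies \eqref{res}. Its proof is local, and near $\Gamma$ it applies
after one side is reflected onto the other. The interior condition is clear, so
we check the Shapiro--Lopatinskii condition.

In a half-space with depth $\eta$ and tangential frequency $\xi$, where
$(s,\xi)\ne0$, the decaying solutions are
$(\boldsymbol c-c_0\bn)e^{-\omega\eta}$ with $\boldsymbol c$ tangential and
$\omega=(|\xi|^2+\rho s/\mu)^{1/2}$, $\re\omega>0$. The divergence condition gives
$c_0=i\xi\cdot\boldsymbol c/\omega$ on each side. On $\Gamma_D$ we have
$\boldsymbol c=\boldsymbol0$. On $S_N$ the vector $\boldsymbol c$ is common to the
sides, and the stress condition reads
\[
\{\mu\omega\}\boldsymbol c+\{\mu/\omega\}(\xi\cdot\boldsymbol c)\xi=\boldsymbol0.
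\]
Both coefficients have positive real part, so $\boldsymbol c=\boldsymbol0$.

If $\dv\bF=0$, then $\dv\bv\in H^1_0(D)$ solves $(\rho s-\mu\Delta)\dv\bv=0$ and
hence vanishes. Thus $\Delta\bv$ is the divergence of the skew matrix
$\nabla\bv-\nabla\bv^\top$. Integration by parts gives
$(\Delta\bv,\nabla H\chi)=\langle W(\bv),\nabla_\Sigma\chi\rangle_{\partial D}$
for all $\chi\in H^{1/2}(\partial D)$, which proves \eqref{flux}.
\end{proof}

\subsection{The Pressure-Robust Scheme}
The unknowns are the velocity $\bu^n$, an approximation
$g^n\in H^{1/2}(\partial D)$ of the trace of $R(\bu(t_n))$, and an auxiliary
function $\psi^n\in H^{5/2}(\partial D)$. For $0\le j<q$ we take
\begin{equation}\label{start}
\bu^j=\bu(t_j),\qquad g^j=g^{\sharp,j}=R(\bu(t_j))|_{\partial D},\qquad\psi^j=0.
\end{equation}
For $n\ge q$, the method consists of three steps.

\smallskip\noindent\emph{Step 1.} Compute $\hat p^n=\hat p(\bff(t_n))$ from
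\eqref{phat} and $g^{\sharp,n}$ from \eqref{pred}.

\smallskip\noindent\emph{Step 2.} Find $\bu^n\in\cV$ such that
\begin{equation}\label{step2}
\rho D_\tau\bu^n-\mu\Delta\bu^n+\nabla Hg^{\sharp,n}=\bff(t_n)-\nabla\hat p^n .
\end{equation}

\noindent\emph{Step 3.} Find $\psi^n$ and $g^n$ such that
\begin{subequations}\label{step3}
\begin{align}
g^n-g^{\sharp,n}&=(\rho D_\tau-2\mu\Delta_\Sigma)\psi^n&&\text{on }\partial D,\label{step3a}\\
\{\Lambda\psi^n\}&=\{\bu^n\cdot\bn\}&&\text{on }S_D,\label{step3b}\\
[g^n]&=[2\mu\beps(\bu^n)\bn\cdot\bn]&&\text{on }S_N,\label{step3c}
\end{align}
\end{subequations}
with $\int_{\partial D}g^n=0$ if $\Gamma_N=\emptyset$. Set $p^n=\hat p^n+Hg^n$.

\begin{remark}
The components of $\bu^n$ in \eqref{step2} are coupled only on $\partial D$. The
weak form of $-\mu\Delta$ on $\cV$ is
\[
(\mu\nabla\bu,\nabla\bv)+\langle\mu(\nabla_\Sigma\bu)^\top\bn,\bv\rangle_{\partial D}
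+\langle\mu\dv_\Sigma\bu,\bv\cdot\bn\rangle_{\partial D},
\]
for $\bv\in H^1(D)$ with $[\bv_\parallel]=\boldsymbol0$ on $S_D$. After $g^n$ is
eliminated, Step~3 is a Laplace problem for the scalar $H\psi^n$, with a surface
Laplacian in its transmission condition. There is no iteration between the steps.
If $\Gamma=\Gamma_D=\emptyset$, then $\psi^n$ is not needed and $Hg^n=R(\bu^n)$.
\end{remark}

\begin{remark}
By Lemma~\ref{lem_vel} and induction, $\dv\bu^n=0$ in $D$. The condition
$\{\bu^n\cdot\bn\}=0$ holds only up to the error of the method. By \eqref{step3b},
the field $\bu^n-\nabla H\psi^n$ satisfies it exactly. Adding $\nabla\chi$ with
$\chi\in Y$ to the force does not change $\bu^n$.
\end{remark}

\section{Properties of the Boundary Operator}\label{sec_pro}
Throughout this section, $|\zeta|\le1$, $s=\delta(\zeta)/\tau$ and $|s|\ge s_0$.
For $g\in H^{1/2}(\partial D)$, let $\bu_g\in\cV$ solve
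$(\rho s-\mu\Delta)\bu_g=-\nabla Hg$. The operator
$\cN=\rho s-2\mu\Delta_\Sigma$ satisfies
\begin{equation}\label{Ninv}
|s|\,|\cN^{-1}g|_r+|\cN^{-1}g|_{r+2}\le C|g|_r .
\end{equation}
In Section~\ref{sec_ana}, the scheme is reduced to an equation for the operator
\begin{equation}\label{K}
Kg=\Big((s+\kappa^2)\{X\Lambda\cN^{-1}g-\beta\,\bu_g\cdot\bn\}+\iota\!\int_{\partial D}g,\ \
[g-2\beta\mu\,\beps(\bu_g)\bn\cdot\bn]\Big),
\end{equation}
which maps $\cX=H^{1/2}(\partial D)$ to $\cY=H^{-1/2}(S_D)\times H^{1/2}(S_N)$.
Here $\iota=1$ if $\Gamma_N=\emptyset$, and $\iota=0$ otherwise. We show that $K$
has a uniformly bounded inverse for large $|s|$.

\subsection{The Symbol}
Fix a component of $\Sigma$, an eigenvalue $\kappa$, and a number $P$ for each
side of that component. On each side put
\[
\omega=(\kappa^2+\rho s/\mu)^{1/2},\qquad N=\rho s+2\mu\kappa^2,\qquad
b=\frac{\omega-\kappa}{\omega+\kappa}.
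\]
By \eqref{bdf}, $\re\omega\ge c|\omega|$, and $|\omega|^2$ is comparable to
$|s|+\kappa^2$. Define
\begin{equation}\label{U0}
U_0=-\frac{\{bP/\omega\}}{\{N/\omega\}}\ \text{ on }S_N,\qquad U_0=0\ \text{ on }\Gamma_D,\qquad
V_0=\frac{\kappa P}{\mu\omega(\omega+\kappa)}-\frac{\kappa^2U_0}{\omega}.
\end{equation}
Since $N/\omega=\mu(\omega+\kappa^2/\omega)$ has real part at least $c|\omega|$,
\begin{equation}\label{U0bound}
|U_0|+\kappa^{-1}|V_0|\le C(|s|+\kappa^2)^{-1}\max|P| .
\end{equation}
For $\eta\ge0$, let
\[
Z=-\frac1{\omega+\kappa}\int_0^\eta e^{-\kappa(\eta-t)-\omega t}\,dt,\qquad
U=U_0e^{-\omega\eta}+\frac P\mu Z,\qquad V=V_0e^{-\omega\eta}-\frac{\kappa P}\mu Z .
\]
We have $\omega^2Z-Z''=-e^{-\kappa\eta}$ and
$Z'=-e^{-\omega\eta}/(\omega+\kappa)-\kappa Z$. It follows that
\begin{gather}
\mu(\omega^2U-U'')=-Pe^{-\kappa\eta},\qquad
\mu(\omega^2V-V'')=\kappa Pe^{-\kappa\eta},\label{ode}\\
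V'(0)=\kappa^2U_0,\qquad\{\mu(U'(0)+V_0)\}=0\ \text{ on }S_N,\label{odebc}\\
\rho sV_0+\mu\kappa^2(V_0-U'(0))=\kappa P,\label{odeflux}\\
\kappa^2|U|+\kappa|U'|+\kappa|V|+|V'|\le Ce^{-c\kappa\eta}\max|P| .\label{odebound}
\end{gather}

\begin{lemma}\label{lem_par}
Let $U_0,V_0$ be the functions on $\partial D$ obtained by applying \eqref{U0} to
each eigenfunction coefficient $P$ of $g\in\cX$. Then
\begin{equation}\label{par}
|s|\,|\bu_g\cdot\bn+V_0|_{-1/2}+|\bu_g\cdot\bn+V_0|_{3/2}
+|\beps(\bu_g)\bn\cdot\bn-\kappa^2U_0|_{1/2}\le C|g|_{-1/2}.
\end{equation}
\end{lemma}
\begin{proof}
By density, we may assume that $g$ has a finite expansion. On a collar of
$\partial D$ in $D$, use as coordinates the closest boundary point and the
distance $\eta$, and extend $\bn$ constantly along normals. Let $L_k$ denote any
tangential differential operator of order at most $k$ with smooth coefficients.
On scalars and on Cartesian components,
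\begin{equation}\label{collar}
\nabla=\nabla_\Sigma-\bn\,\partial_\eta+\eta L_1,\qquad
\Delta=\partial_\eta^2-\kappa^2+\eta L_2+L_1+L_0\partial_\eta .
\end{equation}
Let $U$ and $V$ now denote the sums over all modes, and let $E=e^{-\eta\kappa}g$.
We have $\int_0^\infty\eta^{2i}e^{-2c\kappa\eta}d\eta=C\kappa^{-2i-1}$. Hence
\eqref{odebound} gives, for $i,j\in\{0,1\}$ and $m=k+j-i$,
\begin{equation}\label{prof}
\|\eta^i\partial_\eta^jL_kU\|\le C|g|_{m-5/2},\quad
\|\eta^i\partial_\eta^jL_kV\|\le C|g|_{m-3/2},\quad
\|\eta^i\partial_\eta^jL_kE\|\le C|g|_{m-1/2},
\end{equation}
with norms taken over the collar. Choose a fixed cutoff $\chi(\eta)$ equal to one
near $\eta=0$, and put
\[
p_0=\chi E,\qquad\bu_0=\chi(\nabla_\Sigma U-\bn V).
\]

Since $(\partial_\eta^2-\kappa^2)E=0$, the function $\Delta p_0$ is a sum of terms
$\eta L_2E$, $L_1E$ and $L_0\partial_\eta E$. One integration by parts bounds its
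norm in $H^{-1}(D)$ by $C(\|\eta\nabla_\Sigma E\|+\|E\|)$. As
$Hg-p_0\in H^1_0(D)$, we obtain $\|Hg-p_0\|_1\le C|g|_{-1/2}$.

The commutators of $\kappa^2$ with $\nabla_\Sigma$ and with $\bn$ have orders two
and one. By \eqref{ode} and \eqref{collar}, the field
$(\rho s-\mu\Delta)\bu_0+\nabla p_0$ is therefore a sum of terms
\[
\eta L_3U,\quad L_2U,\quad L_1\partial_\eta U,\quad\eta L_2V,\quad L_1V,\quad
L_0\partial_\eta V,\quad\eta L_1E,\quad L_0E,
\]
with coefficients independent of $s$. By \eqref{prof}, each has $L^2$ norm at most
$C|g|_{-1/2}$.

On $\partial D$ we have $(\bu_0)_\parallel=\nabla_\Sigma U_0$,
$\bu_0\cdot\bn=-V_0$, and, by the first identity in \eqref{odebc},
\begin{align*}
\dv\bu_0&=U_0-(\dv_\Sigma\bn)V_0,&
2(\beps(\bu_0)\bn)_\parallel&=-\nabla_\Sigma(U'(0)+V_0)-(\nabla_\Sigma\bn)\nabla_\Sigma U_0,\\
\beps(\bu_0)\bn\cdot\bn&=\kappa^2U_0,&
W(\bu_0)&=\nabla_\Sigma(V_0-U'(0))+(\nabla_\Sigma\bn)\nabla_\Sigma U_0 .
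\end{align*}
Thus $[(\bu_0)_\parallel]=\boldsymbol0$ on $S_D$, and $B\bu_0=L_1U_0+L_0V_0$ by the
second identity in \eqref{odebc}. From \eqref{U0bound} we get
$|B\bu_0|_{1/2}+|s|^{1/4}|B\bu_0|_0\le C|g|_{-1/2}$. Now \eqref{res} yields
\[
\|\bu_g-\bu_0\|_2\le C|g|_{-1/2},
\]
and the trace theorem bounds the last two terms in \eqref{par}.

For the first term, \eqref{flux} gives
$\rho s\,\bu_g\cdot\bn=-\Lambda g-\mu\dv_\Sigma W(\bu_g)$. Replace $\Lambda$ by
$\kappa$ and $W(\bu_g)$ by $W(\bu_0)$. Up to an error of size $C|g|_{-1/2}$ in
$H^{-1/2}$, the right-hand side becomes $-\kappa g+\mu\kappa^2(V_0-U'(0))$. This
equals $-\rho sV_0$ by \eqref{odeflux}.
\end{proof}

Define $K^0$ mode by mode through
\begin{equation}\label{K0}
K^0g=\big((s+\kappa^2)\{X\kappa g/N+V_0\},\ [g-2\mu\kappa^2U_0]\big),
\qquad\text{with }P=\beta g\text{ in \eqref{U0}}.
\end{equation}
We have
$\Lambda\cN^{-1}-\kappa N^{-1}=(\Lambda-\kappa)\cN^{-1}+2\mu\kappa\cN^{-1}N^{-1}$.
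Hence \eqref{dtn}, \eqref{Ninv} and Lemma~\ref{lem_par} give
\begin{equation}\label{KK0}
\|(K-K^0)g\|_{\cY}\le C|g|_{-1/2}.
\end{equation}

\subsection{Nondegeneracy of the Symbol}
On one mode, $K^0$ is a $2\times2$ matrix on $\Gamma$ and a scalar on
$\partial\Omega$. Let $\widetilde K^0$ be this matrix with the row belonging to
$S_D$ divided by $\kappa$. It depends only on $\beta$ and $s/\kappa^2$. On each
side put
\[
z=\frac{\rho s}{\mu\kappa^2},\quad w=\sqrt{1+z},\quad\nu=w^2+1,\quad
h=\frac{w-1}\nu,\quad a=\frac{2b}\nu,\quad\Phi=1+Xh,\quad\gamma=1-\frac{2X}\nu,
\]
so that $b=(w-1)/(w+1)$. The values of $z$ on the two sides lie on one ray
$\arg z=\theta$. By conjugation we may assume $\theta\ge0$. Along this ray,
\begin{equation}\label{args}
\arg w,\ \arg(w+1)\in[0,\theta/2],\qquad\arg(w-1)\in[\theta/2,\theta],\qquad
\arg\nu\in[0,\theta].
\end{equation}

We next write the equation $K^0g=0$ as a sum of contributions of the sides. Let
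\[
y=\kappa g/N,\qquad\bar U=\kappa U_0,\qquad d=(\beta by+\bar U)/w,\qquad\bar V=y-d .
\]
Then $V_0=\beta y-d$. The definition of $U_0$ and the equation $K^0g=0$ become
\[
\{\mu\nu d\}=0\text{ and }[\mu(\nu y-2\bar U)]=0\ \text{ on }S_N,\qquad
\{\bar V\}=0\ \text{ on }S_D,\qquad\bar U=0\ \text{ on }\Gamma_D .
\]
Since $w-\beta b=\nu\Phi/(w+1)$, for $\Phi\ne0$ we have
$y=(w+1)(w\bar V+\bar U)/(\nu\Phi)$, and therefore
\begin{equation}\label{M}
\begin{pmatrix}\nu d\\ \nu y-2\bar U\end{pmatrix}
=\begin{pmatrix}m_{11}&m_{12}\\ m_{21}&m_{22}\end{pmatrix}
\begin{pmatrix}\bar U\\ \bar V\end{pmatrix},\qquad
(m_{ij})=\frac1\Phi\begin{pmatrix}w+1&\beta(w-1)\\ \gamma(w-1)&w(w+1)\end{pmatrix}.
\end{equation}
On $\Gamma_D$, the condition $\Phi\ne0$ already implies $g=0$. On $\Gamma$ we have
$\bar V^-=-\bar V^+$. So $K^0$ is injective if $\Phi^\pm\ne0$ and
\begin{equation}\label{det}
|M_{12}M_{21}|<|M_{11}M_{22}|,\qquad\text{where }
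M_{ii}=\{\mu m_{ii}\},\quad M_{12}=[\mu m_{12}],\quad M_{21}=[\mu m_{21}].
\end{equation}
The same holds on $\Gamma_N$, where there is only one side.

The following criterion for \eqref{det} does not involve $\rho$ or $\mu$. With
suprema taken along the ray, let
\[
B_1=\sup\frac{|b|}{|w|^{1/2}},\qquad B_3=\sup\frac{|a|}{|w|^{1/2}},\qquad
B_2=\min\Big(\sqrt2\,\sup\frac{|\gamma b|}{|w|^{1/2}},\ B_1+\sqrt2\,|X|B_3\Big).
\]

\begin{lemma}\label{lem_crit}
Suppose that $|Xh|<1$ along the ray and that $\arg\Phi$ stays in an interval of
length $\vartheta$. If $\theta/2+\vartheta\le\pi/2$ and
\begin{equation}\label{crit}
|\beta|^2B_1^2B_2^2<1+\min(0,\cos(\theta+\vartheta)),
\end{equation}
then \eqref{det} holds. These hypotheses are satisfied, with strict inequalities,
whenever $|X|\le1$ and $\theta\le\pi/2$.
\end{lemma}
\begin{proof}
Put $S=\{\mu^2|m_{11}m_{22}|\}$. By \eqref{args}, the arguments of $m_{11}$ on the
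two sides differ by at most $\pi/2$, and those of $m_{22}$ by at most
$\theta+\vartheta<\pi$. Hence
\[
|M_{11}|^2\ge\{\mu^2|m_{11}|^2\},\qquad
|M_{22}|^2\ge\big(1+\min(0,\cos(\theta+\vartheta))\big)\{\mu^2|m_{22}|^2\}.
\]
By the Cauchy--Schwarz inequality, $|M_{11}M_{22}|^2$ is at least $S^2$ times the
right-hand side of \eqref{crit}. The arguments of $(w-1)/\Phi$ on the two sides
also differ by at most $\pi/2$, so
\[
\big|[\mu(w-1)/\Phi]\big|^2\le\{\mu^2|w-1|^2/|\Phi|^2\}\le B_1^2S .
\]
Thus $|M_{12}|\le|\beta|B_1S^{1/2}$. We can estimate $M_{21}$ either directly by
the triangle inequality or after writing $m_{21}=(w-1)/\Phi-2Xh/\Phi$. This gives
$|M_{21}|\le B_2S^{1/2}$, and \eqref{det} follows.

Now let $\theta\le\pi/2$, so that $\re w^2\ge1$. Write $|w|^2+1=2(1+v)^2$ with
$v\ge0$. Then
\[
\re w\ge1+v,\qquad|w|\ge1+\sqrt2\,v,\qquad|\nu|^2\ge|w|^4+3\ge4(1+2v+5v^2+4v^3).
\]
In particular, $|w-1|^2\le2v(1+v)$ and $|b|^2\le v/(2+v)$. It follows that
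\begin{gather*}
|h|^2\le\frac{v(1+v)}{2(1+2v+5v^2+4v^3)}\le\frac19,\qquad
\frac{|b|^2}{|w|}\le\frac v{(2+v)(1+\sqrt2\,v)}\le\frac17,\\
|a|^2\le\frac v{2+5v+12v^2}\le\frac1{14}.
\end{gather*}
Here we used $2+8v^3\ge6v$, $2+\sqrt2\,v^2\ge3.3v$ and $2+12v^2\ge9v$,
respectively. For $|X|\le1$ we conclude that
$\vartheta\le2\arcsin\frac13<39^\circ$, $|\beta|\le2$, $B_1\le7^{-1/2}$ and
$B_2\le2\cdot7^{-1/2}$. The left-hand side of \eqref{crit} is at most
$16/49<0.33$. The right-hand side is at least $1+\cos129^\circ>0.37$.
\end{proof}

\begin{lemma}\label{lem_sym}
There are numbers $\alpha_q<1$, depending only on $q$, such that the following
holds for every admissible pair $(q,\alpha)$ and all $\rho,\mu>0$. The matrix
$\widetilde K^0$ and its inverse are bounded uniformly for $|\zeta|\le1$,
$\tau>0$ and $\kappa\ge1$.
\end{lemma}
\begin{proof}
i) \emph{Reduction to the unit circle.} The matrix $\widetilde K^0$ is continuous
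in $\beta$ and $s/\kappa^2$. Uniformly for bounded $\beta$,
\begin{equation}\label{limits}
\widetilde K^0g\to(\{g/(2\mu)\},[g])\ \text{ as }s/\kappa^2\to0,\qquad
\widetilde K^0g\to(\{g/\rho\},[g])\ \text{ as }|s|/\kappa^2\to\infty .
\end{equation}
Both limits are invertible. Put $s/\kappa^2=r\delta(\zeta)$ with $r\ge0$, and
suppose that $\det\widetilde K^0\ne0$ for $|\zeta|=1$ and all $r$. The closure of
this set of parameters adds only the second limit in \eqref{limits} and points
with $X=0$ and $\theta=\pi/2$, which are covered by Lemma~\ref{lem_crit}. By
compactness, $|\det\widetilde K^0|\ge c$ on the circle, uniformly in $r$.

For fixed $r$, the determinant is holomorphic in $\zeta$ on the closed disc, and
for $r=0$ it is a nonzero constant. By the argument principle it has no zeros in
the disc for any $r$. The minimum principle then gives the bound $c$ in the whole
disc. It therefore remains to prove injectivity for $r>0$ and
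$\zeta=e^{-i\varphi}\ne1$.

ii) \emph{Bounds along a ray.} Let $k=\cos(\theta/2)$ and $w_0=\sqrt{1+|z|}$. For
$t\ge0$ we have $|1+tz|\ge k(1+t|z|)$. Together with
$w-1=\frac12\int_0^1z(1+tz)^{-1/2}dt$ and $(w+1)(w-1)=z$, this gives
\[
|w-1|\le k^{-1/2}(w_0-1),\quad|w+1|\ge k^{1/2}(w_0+1),\quad|w|\ge k^{1/2}w_0,\quad
|\nu|\ge k(w_0^2+1).
\]
For real $w\ge1$, the functions $h$, $b^2/w$ and $a^2/w$ have the maxima
$0.2071\ldots$, $0.0901\ldots$ and $0.0105\ldots$, attained at $w=1+\sqrt2$,
$w=2+\sqrt5$ and $w=1.63\ldots$. Moreover, $0\le a<1/7$, because
$(w+1)(w^2+1)-14(w-1)=4(2-w)^2+(w-1)^3>0$. Hence
\begin{equation}\label{kb}
|h|\le0.21\,k^{-3/2},\qquad B_1^2\le\frac{k^{-5/2}}{11},\qquad
B_3^2\le\frac{k^{-9/2}}{90},\qquad|a|<\frac{k^{-2}}7 .
\end{equation}

iii) \emph{Case} (A). Let $0<\varphi\le\pi$ and $\ell=1-\cos\varphi$. A direct
computation gives
\[
X=2\ell e^{i(\pi-\varphi)},\qquad|\beta|^2=1+4\ell,\qquad
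\cos\theta=\frac{\ell^{3/2}}{(2+3\ell)^{1/2}},\qquad\re(\delta\bar\beta)=-3\ell^2 .
\]
If $\ell\le1/2$, the last assertion of Lemma~\ref{lem_crit} applies. Let
$\ell\ge1/2$. Since $\gamma=(z+2\beta)/\nu$, $\re(z\bar\beta)\le0$ and
$|\nu|^2\ge|z|^2+4$, we have $|\gamma|^2\le1+16\ell/|\nu|^2$. The left-hand side
of \eqref{crit} is therefore at most
\[
L=2(1+4\ell)B_1^2(B_1^2+4\ell B_3^2).
\]
From $\delta=(1-\zeta)+\frac12(1-\zeta)^2$ we get $\theta\le\pi-\varphi$. With
\eqref{args}, this gives $0\le\arg(Xh)\le\pi-\varphi+\theta$.

In each row of the following table, $\theta$ is bounded by its value at the left
end of the interval and $\ell$ by the right end. The bounds for $|Xh|$ and $L$
then follow from \eqref{kb}.
\begin{center}
\begin{tabular}{cccccc}\hline
$\ell$&$\theta\le$&$|Xh|\le$&$\vartheta\le$&$L\le$&$1+\min(0,\cos(\theta+\vartheta))\ge$\\\hline
$[0.5,\,0.75]$&$79.2^\circ$&$0.47$&$45^\circ$&$0.40$&$0.43$\\
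$[0.75,\,1.1]$&$71.7^\circ$&$0.64$&$40^\circ$&$0.47$&$0.63$\\
$[1.1,\,1.5]$&$60^\circ$&$0.79$&$53^\circ$&$0.48$&$0.60$\\
$[1.5,\,2]$&$44^\circ$&$0.95$&$52^\circ$&$0.47$&$0.89$\\\hline
\end{tabular}
\end{center}
The bounds for $\vartheta$ are obtained as follows. In the first row,
$\varphi\ge60^\circ$, so $\arg(Xh)\le199.2^\circ$ and
\[
-\arctan\frac{0.47\sin19.2^\circ}{0.53}\le\arg\Phi\le\arcsin0.47 .
\]
In the second and third rows, $\varphi>75^\circ>\theta$, so
$0\le\arg\Phi\le\arcsin|Xh|$. In the last row, $\varphi\ge120^\circ$ and $|Xh|<1$,
so $0\le\arg\Phi\le\frac12\arg(Xh)\le52^\circ$. In every row
$\theta/2+\vartheta<90^\circ$ and \eqref{crit} holds.

iv) \emph{Case} (B). The functions $|h|$, $|b|^2/|w|$ and $|a|^2/|w|$ are
continuous and tend to zero as $z\to0$ or $|z|\to\infty$, uniformly in closed
sectors. Their suprema thus depend continuously on $\theta$. By
Lemma~\ref{lem_crit}, there is an absolute constant $\varepsilon_1>0$ such that
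$\Phi\ne0$ and \eqref{det} hold whenever
\begin{equation}\label{reg1}
|X|\le1+\varepsilon_1,\qquad\theta\le\pi/2+\varepsilon_1 .
\end{equation}

Next let $\theta\le\theta_q$, and put $\Psi=1-\beta b/w=\nu\Phi/(w(w+1))$. Then
$m_{11}=(w+w^{-1})/\Psi$ and $m_{22}=\nu/\Psi$, and $|\Psi-1|\le|\beta|$ because
$|b/w|$ is bounded by one for $\theta\le\pi/2$; in general
$|\Psi-1|\le C_q|\beta|$, with $C_q$ depending on $q$ only. The arguments of
$w+w^{-1}$ and of $\nu$ each vary by at most $\theta_q<\pi$. For small $|\beta|$
we therefore have $\Phi\ne0$ and $|M_{11}M_{22}|\ge c_qS$, with $S$ as in the
proof of Lemma~\ref{lem_crit}. The triangle inequality gives
$|M_{12}M_{21}|\le C_q|\beta|S$. Hence there is $\varepsilon_2>0$, depending on
$q$ only, such that $\Phi\ne0$ and \eqref{det} hold whenever
\begin{equation}\label{reg2}
|\beta|\le\varepsilon_2,\qquad\theta\le\theta_q .
\end{equation}

Choose $x_q>0$ such that $|\arg\delta(\zeta)|\le\pi/2+\varepsilon_1$ for
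$|1-\zeta|\le x_q$. On the unit circle,
$|1-\alpha\zeta|^2=(1-\alpha)^2+\alpha|1-\zeta|^2$, and so
\[
|X|\le\Big(\frac2{1+\alpha}\Big)^q,\qquad
|\beta|\le q\,2^{q-1}\frac{1-\alpha}{\sqrt\alpha\,|1-\zeta|}.
\]
We fix $\alpha_q<1$ so that, for all $\alpha\ge\alpha_q$, \eqref{reg1} holds when
$|1-\zeta|\le x_q$ and \eqref{reg2} holds when $|1-\zeta|\ge x_q$.

v) \emph{Case} (C). Here \eqref{U0} and \eqref{K0} give $K^0=1+\beta a$, where
$\beta=1-x^3$ and $x=1-\zeta$. Let $0<\varphi\le\pi$. If $|x|\le1$, then
$|\beta|\le2$, while $|a|<0.31$ by \eqref{kb} and $\theta_3<94^\circ$. If $x=2$,
then $\beta=-7$ and $0\le a<1/7$. In the remaining case $0<3\arg x\le\pi$, and
$K^0=0$ would mean $1/a=x^3-1$. But $\arg(x^3-1)\in[3\arg x,\pi]$, whereas
\eqref{args} gives $|\arg a|\le\theta$, and
$\theta=\arg(x+x^2/2+x^3/3)<3\arg x$. Hence $K^0\ne0$.
\end{proof}

\subsection{Invertibility}
The symbol controls the high spatial frequencies. The low frequencies are
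controlled by the inviscid limit $|s|\to\infty$, through a collective compactness
argument in the sense of \cite{Anselone}.

\begin{theorem}\label{thm_K}
Let $(q,\alpha)$ be admissible. There is $s_1\ge s_0$ such that $K:\cX\to\cY$ is
invertible and $\|K^{-1}\|\le C$ whenever $|\zeta|\le1$ and $|s|\ge s_1$.
\end{theorem}\begin{proof}
It suffices to prove the assertion for large indices along any sequence of
parameters with $|s|\to\infty$. Define
\[
K_\infty g=\Big(\{\Lambda g/\rho\}+\iota\!\int_{\partial D}g,\ [g]\Big),\qquad
K^0_\infty g=(\kappa\{g/\rho\},\ [g]).
\]
Both are isomorphisms from $\cX$ onto $\cY$. For $K_\infty$, this is the
Lax--Milgram lemma for the transmission problem with coefficient $\rho^{-1}$.
When $\Gamma_N=\emptyset$, the term with $\iota$ removes the constant kernel and
the compatibility condition.

Fix an eigenfunction $g$ on one side of one component. Let
$A=-\rho^{-1}\mu\Delta$, with the dense domain $\cV\subset L^2(D)$. By
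\eqref{res}, the operators $A(s+A)^{-1}$ are uniformly bounded, and they tend to
zero on $\cV$. Hence they tend to zero strongly. Applying \eqref{res} with the
fixed parameter $s_0$, we get $\|\bu_g\|_2\le C(\|A\bu_g\|+\|\bu_g\|)\to0$. By
\eqref{flux},
\[
(s+\kappa^2)\,\bu_g\cdot\bn\to-\Lambda g/\rho\qquad\text{in }H^{-1/2}(\partial D).
\]
Also $(s+\kappa^2)\Lambda\cN^{-1}g\to\Lambda g/\rho$. Since $X+\beta=1$, it
follows that $Kg\to K_\infty g$. By \eqref{limits}, $K^0g\to K^0_\infty g$.

Thus $Q=K-K^0$ converges to $Q_\infty=K_\infty-K^0_\infty$ on each eigenfunction.
By \eqref{KK0}, $Q$ and $Q_\infty$ are uniformly small on high modes. So $Q_\infty$
is compact and $Q\to Q_\infty$ in operator norm. By Lemma~\ref{lem_sym} and
\eqref{limits}, the operators $(K^0)^{-1}:\cY\to\cX$ are uniformly bounded and
converge strongly to $(K_\infty^0)^{-1}$. This convergence is uniform on compact
sets. Therefore
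\[
(K^0)^{-1}K=I+(K^0)^{-1}Q\longrightarrow I+(K^0_\infty)^{-1}Q_\infty
=(K^0_\infty)^{-1}K_\infty
\]
in operator norm. The limit is invertible, which proves the theorem.
\end{proof}

\section{Analysis of the Splitting Method}\label{sec_ana}
For a sequence $(v^n)$ in a Hilbert space $\mathcal H$, a final index $m$ and
$\lambda\ge0$, we write
\[
\|v\|_{\lambda;\mathcal H}^2=\tau\sum_{n\le m}e^{-2\lambda t_n}\|v^n\|^2_{\mathcal H}.
\]

\subsection{Stability}
We consider the scheme with zero starting values and with \eqref{step2} and
\eqref{step3a} replaced by
\begin{equation}\label{pert}
\rho D_\tau\bu^n-\mu\Delta\bu^n+\nabla Hg^{\sharp,n}=\bF^n,\qquad
g^n-g^{\sharp,n}-\xi^n=(\rho D_\tau-2\mu\Delta_\Sigma)\psi^n .
\end{equation}
Here $\bF^n\in L^2(D)$ is divergence-free in $D$, $\xi^n\in H^{1/2}(\partial D)$,
and both vanish for $n<q$.

\begin{theorem}\label{thm_stab}
Let $(q,\alpha)$ be admissible. There are $\lambda_0\ge1$ and $C$ with the
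following property. If $\lambda\ge\lambda_0$ and $\lambda\tau\le1$, then Steps~2
and~3 are uniquely solvable, and the solution of the perturbed scheme satisfies
\begin{multline}\label{stab}
\max_{n\le m}e^{-\lambda t_n}\|\bu^n\|_1+\lambda^{1/2}\|\bu\|_{\lambda;H^1}
+\|\bu\|_{\lambda;H^2}+\|g\|_{\lambda;H^{1/2}}+\|\psi\|_{\lambda;H^{5/2}}\\
\le C\big(\|\bF\|_{\lambda;L^2}+\|\xi\|_{\lambda;H^{1/2}}\big).
\end{multline}
The constant $C$ does not depend on $\lambda$, $\tau$ or $m$.
\end{theorem}
\begin{proof}
For $|\zeta|\le e^{-\lambda\tau}$, \eqref{bdf} gives $|s|\ge c\lambda$. We choose
$\lambda_0$ so that $|s|\ge s_1$.

Step~2 is uniquely solvable by Lemma~\ref{lem_vel} with $s=\delta_0/\tau$. In
Step~3, eliminate $\psi^n$ by \eqref{step3a} and apply $s+\kappa^2$ to
\eqref{step3b}. The result is an equation for $g^n$ whose operator is $K$ at
$\zeta=0$, where $X=1$ and $\beta=0$. If $\Gamma_N=\emptyset$, all terms of the
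first component other than $\iota\int g^n$ have zero integral over $S_D$, because
harmonic gradients and divergence-free fields have zero flux out of each phase.
The equation with the term $\iota\int g^n$ is then equivalent to the equation
without it together with the normalization of $g^n$. So Theorem~\ref{thm_K} shows
that Step~3 is uniquely solvable.

By causality, we may set $\bF^n=\boldsymbol0$ and $\xi^n=0$ for $n>m$. Write
$\tilde v(\zeta)=\sum_nv^n\zeta^n$. Then \eqref{pred} reads
$\tilde g^\sharp=\beta\tilde g$. Let $\bv\in\cV$ solve
$(\rho s-\mu\Delta)\bv=\tilde\bF$. The scheme is equivalent to
\begin{gather*}
\tilde\bu=\bv+\beta\bu_{\tilde g},\qquad\tilde\psi=\cN^{-1}(X\tilde g-\tilde\xi),\\
K\tilde g=\big((s+\kappa^2)\{\bv\cdot\bn+\Lambda\cN^{-1}\tilde\xi\},\
[2\mu\beps(\bv)\bn\cdot\bn]\big).
\end{gather*}
By Theorem~\ref{thm_K}, these equations have a solution that is holomorphic on
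the closed disc $|\zeta|\le e^{-\lambda\tau}$. Its Taylor coefficients solve the
recursion, so they are the computed values.

Since $\dv\tilde\bF=0$, we have $|\tilde\bF\cdot\bn|_{-1/2}\le C\|\tilde\bF\|$.
Together with \eqref{res}, \eqref{flux} and \eqref{Ninv}, this bounds
$\|K\tilde g\|_{\cY}$ by $C(\|\tilde\bF\|+|\tilde\xi|_{1/2})$. Consequently,
\[
|\tilde g|_{1/2}+|\tilde\psi|_{5/2}+|s|\,\|\tilde\bu\|+|s|^{1/2}\|\tilde\bu\|_1
+\|\tilde\bu\|_2\le C(\|\tilde\bF\|+|\tilde\xi|_{1/2}).
\]
Parseval's identity on $|\zeta|=e^{-\lambda\tau}$ gives \eqref{stab} except for
its first term. Since $|1-\zeta|/\tau\le C|s|$, it also bounds
$\|\partial\bu\|_{\lambda;L^2}$, where $\partial\bu^n=(\bu^n-\bu^{n-1})/\tau$.

For each phase, let $\mathcal E$ be an extension operator to the whole space that
is bounded on $L^2$, $H^1$ and $H^2$. Then
\[
\|\mathcal E\bu^n\|_{H^1}^2
=\tau\sum_{j\le n}\big(\mathcal E\partial\bu^j,(1-\Delta)\mathcal E(\bu^j+\bu^{j-1})\big).
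\]
Multiplying by $e^{-2\lambda t_n}$ bounds the square of the first term in
\eqref{stab} by $C\|\partial\bu\|_{\lambda;L^2}\|\bu\|_{\lambda;H^2}$.
\end{proof}

\subsection{Consistency}
Assume that $\bff\in C([0,T];L^2(D))$ and that the exact velocity satisfies
\begin{equation}\label{reg}
\bu\in H^{q+1}(0,T;L^2(D))\cap H^q(0,T;H^2(D)).
\end{equation}
Put
\[
\mathcal M(\bu)=\|\partial_t^{q+1}\bu\|_{L^2(0,T;L^2)}+\|\partial_t^q\bu\|_{L^2(0,T;H^2)},
\qquad G^n=R(\bu(t_n))|_{\partial D},
\]
and let $m$ be any index with $t_m\le T$.

\begin{lemma}\label{lem_cons}
The errors $\be^n=\bu(t_n)-\bu^n$, $G^n-g^n$ and $-\psi^n$ solve the perturbed
scheme \eqref{pert}, with data satisfying
\[
\|\bF\|_{0;L^2}+\|\xi\|_{0;H^{1/2}}\le C\tau^q\mathcal M(\bu).
\]
\end{lemma}
\begin{proof}
Define $G^{\sharp,n}$ by \eqref{pred}, with $G^{\sharp,j}=G^j$ for $j<q$. For
$n\ge q$, put
\[
\xi^n=G^n-G^{\sharp,n},\qquad
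\bF^n=\rho\big(D_\tau\bu(t_n)-\partial_t\bu(t_n)\big)-\nabla H\xi^n .
\]
The field $\bF^n$ is divergence-free in $D$, and $\bu(t_n)\in\cV$. By
\eqref{scalar} and \eqref{decomp}, the triple $(\bu(t_n),G^n,0)$ satisfies
\eqref{step3b}, \eqref{step3c} and \eqref{pert}, with $\mathcal P\bff(t_n)+\bF^n$
on the right-hand side of the momentum equation. Subtracting the scheme proves
the first assertion.

By \eqref{pred}, $\xi$ is obtained from the $q$th backward differences of $G^n$,
$n\ge q$, by convolution with the coefficients of $(1-\alpha\zeta)^{-q}$. These
are nonnegative and have the sum $(1-\alpha)^{-q}$. Taylor's formula with integral
remainder and \eqref{Rbound} give
\[
\|\xi\|_{0;H^{1/2}}\le C\tau^q\|\partial_t^q\bu\|_{L^2(0,T;H^2)}.
\]
The same formula bounds the BDF truncation error by
$C\tau^q\|\partial_t^{q+1}\bu\|_{L^2(0,T;L^2)}$.
\end{proof}

\subsection{Error Estimates}
We can now state the main result.

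\begin{theorem}\label{thm_main}
Let $\rho$ and $\mu$ take arbitrary positive values in the phases, and let
$(q,\alpha)$ be admissible. There is $\tau_0>0$, independent of $T$, of the data
and of the solution, such that the following holds. If \eqref{reg} is satisfied
and $\tau\le\tau_0$, then the scheme \eqref{start}--\eqref{step3} is well defined,
$\dv\bu^n=0$ in $D$, and
\begin{equation}\label{main}
\max_{t_n\le T}\|\bu(t_n)-\bu^n\|_1
+\Big(\tau\sum_{t_n\le T}\big(\|\bu(t_n)-\bu^n\|_2^2+\|p(t_n)-p^n\|_1^2\big)\Big)^{1/2}
\le C_T\,\tau^q\mathcal M(\bu).
\end{equation}
The constant $C_T$ is independent of $\tau$, $\bu$, $p$ and $\bff$. The corrected
velocity $\bu^n-\nabla H\psi^n$ satisfies the same bound in $\ell^2(H^2)$.
\end{theorem}
\begin{proof}
Take $\lambda=\lambda_0$ and $\tau_0=1/\lambda_0$, and apply
Theorem~\ref{thm_stab} to the errors in Lemma~\ref{lem_cons}. This bounds $\be^n$,
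$G^n-g^n$ and $\psi^n$ with the constant $Ce^{\lambda_0T}$. Since $\hat p^n$ is
exact, \eqref{decomp} gives $p(t_n)-p^n=H(G^n-g^n)$. Finally,
$\|\nabla H\psi^n\|_2\le C|\psi^n|_{5/2}$.
\end{proof}

\section{Extension to Problems with Surface Tension and Convection}\label{sec_ext}
\subsection{Prescribed Normal Stress}
Suppose that the second condition in \eqref{scalar} is replaced by
\[
[p]=[2\mu\beps(\bu)\bn\cdot\bn]+J\quad\text{on }S_N,\qquad J\in C([0,T];H^{1/2}(S_N)).
\]
This covers surface tension on $\Gamma$ and a prescribed outlet pressure on
$\Gamma_N$. We now define $\hat p\in H^1(D)$ by \eqref{phat} and $[\hat p]=J$ on
$S_N$. The decomposition \eqref{decomp} and the error equations are unchanged, so
Theorem~\ref{thm_main} holds with a right-hand side that does not contain $J$. In
particular, a fluid at rest is reproduced exactly.

\subsection{The Navier--Stokes Equations}
Add $\rho(\bu\cdot\nabla)\bu$ to the left-hand side of \eqref{pb1}. For
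$\Gamma=\emptyset$, this is the Navier--Stokes system with walls and open
boundaries. In Steps~1 and~2, replace $\bff(t_n)$ by
$\bff(t_n)-\rho(\bu^{*,n}\cdot\nabla)\bu^{*,n}$, where $\bu^{*,n}$ is the usual
extrapolation of order $q$. For $j<q$, we set $p^j=p(t_j)$.

\begin{theorem}
Let $(q,\alpha)$ be admissible, and let the exact solution satisfy \eqref{reg}.
There are $\tau_1>0$ and $C_1$ such that the left-hand side of \eqref{main} is at
most $C_1\tau^q$ for $\tau\le\tau_1$. These constants depend on the solution only
through the norms of $\bu$ in \eqref{reg}.
\end{theorem}
\begin{proof}
Put
\[
\boldsymbol Q^n=\rho\big((\bu^{*,n}\cdot\nabla)\bu^{*,n}-(\bu(t_n)\cdot\nabla)\bu(t_n)\big),
\qquad n\ge q.
\]
The errors solve \eqref{pert} with $\bF^n$ replaced by
$\bF^n+\mathcal P\boldsymbol Q^n$. The error in $\hat p^n$ is at most
$C\|\boldsymbol Q^n\|$ in $H^1$. In two and three dimensions, the Sobolev
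embeddings give
\[
\|(\bv_1\cdot\nabla)\bv_1-(\bv_2\cdot\nabla)\bv_2\|
\le C(\|\bv_1\|_2+\|\bv_2\|_2)\|\bv_1-\bv_2\|_1 .
\]
Assume inductively that $\|\be^j\|_2\le1$ for $j<m$. Then
$\|\boldsymbol Q\|_{\lambda;L^2}\le C'(\|\be\|_{\lambda;H^1}+\tau^q)$, where $C'$
is independent of $\lambda$ and $m$. Theorem~\ref{thm_stab} and
Lemma~\ref{lem_cons} bound the left-hand side of \eqref{stab}, written for the
errors, by $C''(\|\be\|_{\lambda;H^1}+\tau^q)$.

Fix $\lambda\ge\max(\lambda_0,4C''^2)$. The term with $\be$ is absorbed by
$\lambda^{1/2}\|\be\|_{\lambda;H^1}$, which proves the estimate up to the index
$m$. In particular, $\|\be^m\|_2\le Ce^{\lambda T}\tau^{q-1/2}\le1$ for small
$\tau$. This closes the induction.
\end{proof}

\section{Conclusions}\label{sec_con}
We have constructed a velocity--pressure splitting that attains its full temporal
order in the presence of open boundaries and two-phase interfaces. The normal
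stress is assigned to a velocity-dependent harmonic pressure, as in \cite{JW}, and
only the trace of that pressure is predicted. The method is of second order with
the usual extrapolation and of any order up to six with a recursive predictor,
whatever the densities and viscosities.

The results have the following limits. They concern the discretization in time,
and no numerical experiments are reported. The interface is fixed, and the
components of $\Sigma$ are smooth and disjoint, so contact lines and corners at
which a wall meets an outlet are not covered. The parameters of the method are
independent of $\rho$ and $\mu$, but we have not proved this for $\tau_0$ and
$C_T$. The thresholds $\alpha_q$ have not been computed, and the consistency
bound contains the factor $(1-\alpha)^{-q}$. Sharp thresholds, and a fully
discrete analysis with immersed finite elements, are natural next problems.

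\end{document}
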